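\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sph}{\mathbf{S}^3}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Invariant character varieties of symmetric knots\\
via the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Paoluzzi and Porti on character
varieties of hyperbolic knots with a periodic or free symmetry of odd prime
order. Each half is reduced to one identity for $2\times2$ matrices. In the
free case we obtain, for all large primes, knots whose invariant character
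variety is a single irreducible curve.

\vskip 2mm
\noindent\emph{AMS classification:} Primary 57K10; Secondary 57K31; 57K32.

\vskip 2mm
\noindent\emph{Keywords:} Character varieties, periodic knots, free
symmetries, trace identities.
\end{abstract}

\section{Introduction}\label{s:introduction}

A symmetry $\psi$ of a knot $K$ acts on the $\SL$-character variety $X(K)$,
and one may ask how much of the geometry of $\psi$ is visible in this action.
The natural object to examine is the \emph{invariant character variety}
$X(K)^\psi$, the Zariski closure of the set of irreducible characters fixed by
$\psi$.

Hilden, Lozano, and Montesinos \cite{HLM} noticed that, when $K$ is
hyperbolic, $X(K)^\psi$ contains the excellent component, that is, the curve
through the character of the holonomy. Paoluzzi and Porti \cite{PP} then found
the following contrast between periodic and free symmetries (see also the
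lecture notes \cite{Porti}). Hyperbolicity is a standing assumption in their
work, and we make it explicit in both parts.

\begin{Theorem}[Paoluzzi--Porti]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $K$ be a hyperbolic knot with a periodic symmetry $\psi$ of
prime order $p\geq3$. Then at least $(p-1)/2$ irreducible components of $X(K)$
are curves fixed pointwise by $\psi$.
\item[(ii)] There is a constant $n_0$ such that, for every prime $p\geq3$,
some hyperbolic knot $K_p$ has a free symmetry $\psi$ of order $p$ for which
$X(K_p)^\psi$ has at most $n_0$ irreducible components.
\end{enumerate}
\end{Theorem}

The proof of (i) in \cite{PP} passes to the quotient orbifold, which is
hyperbolic by the orbifold theorem. It finds Galois conjugate curves in the
character variety of the orbifold, transports them birationally to $X(K)$, and
uses twisted cohomology to see that their images are components. We keep the
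idea of Galois conjugation but apply it to the excellent component of $X(K)$
itself, so that the conjugates are automatically components. To tell them
apart we use the classical identity
\[
\tr[N^2,B]-2=(\tr N)^2\,(\tr[N,B]-2),
\]
which reads off the rotation angle of $\psi$ from two traces in the knot
group.

For (ii), Paoluzzi and Porti lift one component of the link $6^2_2$ from the
lens spaces obtained by surgery on the other. They compute the character
variety of the link and the trace of a longitude, show that restriction to a
peripheral torus is dominant, and bound the number of components in terms of
its generic and exceptional fibres. We use the same link, but only its
integral surgeries. The group of the quotient then has a single short
relation, which the Cayley--Hamilton theorem turns into the equation of a plane
curve
\[
y^2-P(x)\,y-1=0,
\]
with $P$ a Chebyshev polynomial. This replaces all the steps just listed. It
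also gives the best possible bound: \emph{for all large primes $p$, the variety
$X(K_p)^\psi$ is the excellent component and nothing else}. The finitely many
remaining primes, including the prime $3$ to which $6^2_2$ does not apply, only
require the existence of some example.

The lens space construction and the extension of invariant representations
(Lemma~\ref{l:extension}) are taken from \cite{PP}, and
Lemma~\ref{l:excellent} is the observation of \cite{HLM}; all three are proved
below. Computing with the Cayley--Hamilton theorem and Chebyshev polynomials is
a standard technique, used for instance in \cite{PT} for double twist links and
in \cite{BaP} for fillings of the Whitehead link. Among related results, Long
and Reid \cite{LR} construct components whose fields of definition have large
degree, and Boyle and Rouse \cite{BR} treat free symmetries of order two.

Sections~\ref{s:links} and~\ref{s:chvar} recall the background on links and on
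characters, and Section~\ref{s:invariant} contains the two lemmas shared by
both parts. We prove (i) in Section~\ref{s:periodic} and (ii) in
Section~\ref{s:free}.

\section{Symmetric knots and two-bridge links}\label{s:links}

Throughout, $p$ is an odd prime.

\begin{definition}
A \emph{symmetry} of order $p$ of a knot $K$ is an orientation-preserving
diffeomorphism $\psi$ of $\Sph$ of order $p$ with $\psi(K)=K$. It is
\emph{free} if it has no fixed point, and \emph{periodic} if its fixed-point
set is a circle disjoint from $K$.
\end{definition}

Free symmetries can be produced as follows. Let $L=A\sqcup K_0$ be a hyperbolic
link with $A$ unknotted and with linking number prime to $p$. For $k$ prime to
$p$, surgery of slope $p/k$ on $A$ gives a lens space with fundamental group
$\Z/p\Z$. The meridian of $A$ generates this group, and therefore so does
$K_0$. Hence the preimage of $K_0$ in the universal cover $\Sph$ is a knot
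$K(L,p/k)$, and a generator $\psi$ of the deck group is a free symmetry of
order $p$ of this knot. The quotient of its complement by $\psi$ is the
$p/k$-filling of the cusp $A$ of $\Sph\setminus L$. By Thurston's Dehn filling
theorem \cite[Theorem~5.8.2]{Thurston}, this filling, and with it $K(L,p/k)$,
is hyperbolic for all but finitely many fractions $p/k$.

We shall take for $L$ a two-bridge link $\mathfrak b(r,s)=A\sqcup K_0$, where
$0<s<r$ are coprime and $r$ is even \cite[Chapter~12]{BZ}. Its components are
unknotted and its group is
\[
\langle a,b\mid aw=wa\rangle,\qquad
w=b^{\epsilon_1}a^{\epsilon_2}b^{\epsilon_3}\cdots b^{\epsilon_{r-1}},\qquad
\epsilon_i=(-1)^{\lfloor is/r\rfloor}.
\]
Here $a$ and $b$ are meridians of $A$ and $K_0$, and $a,w$ form a basis of a
peripheral subgroup of $A$. In particular the linking number is, up to sign,
the exponent sum of $b$ in $w$. The link is hyperbolic unless
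$s\equiv\pm1\pmod r$ \cite{Menasco}.

\begin{Lemma}\label{l:existence}
For every odd prime $p$, some hyperbolic knot has a free symmetry of order $p$.
\end{Lemma}

\begin{proof}
The link $L=\mathfrak b(12,5)$ is hyperbolic and its linking number is
$1-1+1+1-1+1=2$. Take $K(L,p/k)$ with $k$ large and prime to $p$.
\end{proof}

\section{Character varieties}\label{s:chvar}

Let $G$ be a finitely generated group, and let $\X(G)$ be the set of characters
$\tr\circ\rho$ of representations $\rho\colon G\to\SL$. We use three basic
facts from \cite[\S1]{CS}. The set $\X(G)$ is affine algebraic, and its ring of
regular functions is generated by the functions
$\tau_\gamma\colon\chi\mapsto\chi(\gamma)$ for $\gamma\in G$. The
\emph{irreducible characters}, those of irreducible representations, form a
Zariski open subset. An irreducible representation is determined up to
conjugacy by its character.

We also use the Fricke--Vogt theorem \cite{Goldman}: if $G$ is free on $\mu$
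and $c$, then $(\tau_\mu,\tau_c,\tau_{\mu c^{-1}})\colon\X(G)\to\C^3$ is an
isomorphism.

For a knot $K$ with group $\Gamma$, we write $X(K)$ for the union of the
irreducible components of $\X(\Gamma)$ that contain an irreducible character.
Suppose that $K$ is hyperbolic and let $m\in\Gamma$ be a meridian. The holonomy
of the complete structure has two lifts to $\SL$, in which $m$ has traces $2$
and $-2$ respectively \cite[Proposition~3.1.1]{CS}. Let $\rho_0$ be the first
of these, and $\chi_0$ its character. The representation $\rho_0$ is faithful
and irreducible, and it has two further classical properties.
\begin{enumerate}
\item[(M)] (Mostow--Prasad rigidity \cite{Prasad}.) If $\chi$ is the character
of a faithful representation of $\Gamma$ onto a lattice in $\SL$ and
$\chi(m)=2$, then $\chi$ is $\chi_0$ or its complex conjugate.
\item[(T)] (Thurston \cite{Thurston}; see \cite[Appendix~B]{BoP}.) In a
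Euclidean neighbourhood of $\chi_0$, the set $\X(\Gamma)$ is a smooth complex
curve with local coordinate $\tau_m$.
\end{enumerate}
By (T), a unique irreducible component $Z$ of $\X(\Gamma)$ passes through
$\chi_0$, and it is a curve. We call it the \emph{excellent component}.

\section{The invariant subvariety of $K$}\label{s:invariant}

Let $\psi$ be a symmetry of order $p$ of a hyperbolic knot $K$. Let $G$ be the
group of all lifts of powers of $\psi$ to the universal cover $\mathbb R^3$ of
$\Sph\setminus K$. It contains the deck group $\Gamma$ as a normal subgroup of
index $p$. When $\psi$ is free, $G$ is the fundamental group of
$(\Sph\setminus K)/\psi$.

Choose a lift $g\in G$ of $\psi$ and put $f(\gamma)=g\gamma g^{-1}$ for
$\gamma\in\Gamma$. The symmetry acts on $\X(\Gamma)$ by the regular map
$\chi\mapsto\chi\circ f$. This map does not depend on the lift, and its order
divides $p$ because $g^p\in\Gamma$. The variety $X(K)^\psi$ is the Zariski
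closure of the set of irreducible fixed characters. Equivalently, it is the
union of those components of the fixed set that contain an irreducible
character.

\begin{Lemma}\label{l:extension}
An irreducible representation $\rho\colon\Gamma\to\SL$ whose character is fixed
by $\psi$ extends to $G$.
\end{Lemma}

\begin{proof}
There is $N\in\SL$ with $\rho\circ f=N\rho N^{-1}$. Then $N^{-p}\rho(g^p)$
commutes with $\rho(\Gamma)$, so it is $\pm I$ by Schur's lemma. As $p$ is odd,
we can arrange $N^p=\rho(g^p)$ by changing the sign of $N$ if necessary. Now
$\gamma g^i\mapsto\rho(\gamma)N^i$ is a well-defined homomorphism.
\end{proof}

\begin{Lemma}\label{l:excellent}
The curve $Z$ is fixed pointwise by $\psi$.
\end{Lemma}

\begin{proof}
Since $f(m)$ is conjugate to $m^{\pm1}$, the action of $\psi$ preserves
$\tau_m$. By (M) it permutes $\{\chi_0,\overline{\chi}_0\}$, and since it has
odd order it fixes $\chi_0$. By (T) it is then the identity on a neighbourhood
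of $\chi_0$ in $Z$, and such a neighbourhood is Zariski dense in $Z$.
\end{proof}

\section{Knots with periodic symmetries}\label{s:periodic}

Assume that $\psi$ is periodic, and choose the lift $g$ so that it has a fixed
point. Then $g^p=1$, being a deck transformation with a fixed point. The next
lemma is a standard application of Smith theory (compare \cite{CR}).

\begin{Lemma}\label{l:smith}
The element $g$ does not centralise $\Gamma$.
\end{Lemma}

\begin{proof}
The fixed-point set of $g$ is a $1$-manifold, because that of $\psi$ is. It is
connected by Smith's theorem that a diffeomorphism of $\mathbb R^3$ of prime
order $p$ has a mod $p$ acyclic fixed-point set \cite[Chapter~III]{Bredon}. If
$g$ centralised $\Gamma$, then $\Gamma$ would act freely and properly
discontinuously on this connected $1$-manifold. It would thus be cyclic, which
the group of a hyperbolic knot is not.
\end{proof}

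For $N,B\in\SL$ and $[N,B]=NBN^{-1}B^{-1}$ we have
\begin{equation}\label{e:det}
\det(NB-BN)=\det([N,B]-I)=2-\tr[N,B].
\end{equation}
The Cayley--Hamilton theorem gives $N^2B-BN^2=(\tr N)(NB-BN)$. Taking
determinants, we obtain
\begin{equation}\label{e:commutator}
\tr[N^2,B]-2=(\tr N)^2\,(\tr[N,B]-2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Extend $\rho_0$ to $G$ by Lemmas~\ref{l:extension} and~\ref{l:excellent}. Since
$\rho_0$ is faithful on $\Gamma$, Lemma~\ref{l:smith} shows that
$\rho_0(g)\neq I$. After conjugation we may therefore assume that
$\rho_0(g)=\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta$ a primitive
$p$th root of unity. By irreducibility, the upper triangular and the lower
triangular matrices in $\rho_0(\Gamma)$ form two proper subgroups. No group is
the union of two proper subgroups, so there is $\gamma\in\Gamma$ such that
$\rho_0(\gamma)=(b_{ij})$ has $b_{12}b_{21}\neq0$.

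The commutators $[g,\gamma]$ and $[g^2,\gamma]$ lie in $\Gamma$, so
\[
u=\tau_{[g,\gamma]}-2\qquad\text{and}\qquad v=\tau_{[g^2,\gamma]}-2
\]
are regular functions on $\X(\Gamma)$. By \eqref{e:det},
$u(\chi_0)=-(\zeta-\zeta^{-1})^2b_{12}b_{21}\neq0$.

Every irreducible $\chi\in Z$ is fixed, so it comes from a representation
$\rho$ of $G$, and \eqref{e:commutator} gives
$v(\chi)=(\tr\rho(g))^2u(\chi)$. As $\rho(g)^p=I$, the rational function $v/u$
takes only finitely many values on a dense open subset of the irreducible curve
$Z$. Hence it is constant, and evaluation at $\chi_0$ gives
\[
v/u=2+\zeta^2+\zeta^{-2}\qquad\text{on }Z.
\]

For $1\leq j\leq(p-1)/2$, choose a field automorphism $\sigma_j$ of $\C$ with
$\sigma_j(\zeta^2)=e^{2\pi ij/p}$. Applying $\sigma_j$ to matrix entries shows
that $\chi\mapsto\sigma_j\circ\chi$ is a bijection of $\X(\Gamma)$ which
preserves irreducible characters and commutes with $\psi$. It is a Zariski
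homeomorphism, since it takes the zero set of a polynomial in the trace
functions to the zero set of the polynomial with conjugated coefficients. The
image $Z_j$ of $Z$ is therefore again a one-dimensional component of $X(K)$
fixed pointwise by $\psi$. On $Z_j$ the function $u$ is not identically zero
and $v/u=2+2\cos(2\pi j/p)$. These $(p-1)/2$ constants are distinct, hence so
are the curves $Z_j$.
\end{proof}

\section{A family of knots with free symmetries}\label{s:free}

Let $L=\mathfrak b(10,3)$, the link $6^2_2$. Here
\[
w=bab\cdot a^{-1}b^{-1}a^{-1}\cdot bab.
\]
The exponent sums of $b$ and $a$ are $3$ and $0$, so the linking number is $3$
and $w$ is the preferred longitude of $A$. By Section~\ref{s:links}, there is
$p_0\geq5$ such that, for every prime $p\geq p_0$, the knot $K_p=K(L,p/1)$ is
hyperbolic and has a free symmetry $\psi$ of order $p$.

The corresponding group $G$ is obtained from the group of $L$ by imposing
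$a^pw=1$, which makes the relation $aw=wa$ redundant. In the generators
$\mu=a^{-1}$ and $c=ba$ we have $w=c^2\mu\cdot c^{-1}\mu\cdot c^2\mu$, so that
\[
G=\langle \mu,c\mid c^2\mu c^{-1}\mu c^2=\mu^{p-1}\rangle .
\]
We regard $\X(G)$ as a subset of $\C^3$ by means of
$(x,y,z)=(\tau_\mu,\tau_c,\tau_{\mu c^{-1}})$.

Define polynomials in $x$ by $S_{-1}=0$, $S_0=1$, and $S_{n+1}=xS_n-S_{n-1}$,
and put $P=S_{p-1}$ and $Q=S_{p-2}$. If $M\in\SL$ has trace $x$, then
$M^n=S_nI-S_{n-1}M^{-1}$ by induction. Setting $n=p-1$ and taking determinants,
we get
\begin{equation}\label{e:chebyshev}
M^{p-1}=PI-QM^{-1},\qquad P^2-xPQ+Q^2=1.
\end{equation}

\begin{Proposition}\label{p:curve}
The set
\[
Y=\{(x,y,z)\in\C^3\mid z=Q(x),\ \ y^2-P(x)\,y-1=0\}
\]
is an irreducible curve. It lies in $\X(G)$ and contains every irreducible
character of $G$.
\end{Proposition}

\begin{proof}
Let $M,C\in\SL$ and $(x,y,z)=(\tr M,\tr C,\tr MC^{-1})$. The Cayley--Hamilton
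theorem for a product $UV$ can be written $UVU=\tr(UV)\,U-V^{-1}$. Thus
\[
MC^{-1}M=zM-C,\qquad C^2MC^2=qC^2-M^{-1},
\]
where $q=\tr MC^2$. The same theorem gives $C^3=(y^2-1)C-yI$ and
$C^{\pm2}=(y^2-1)I-yC^{\mp1}$, whence $q=(y^2-1)x-yz$. Therefore
\begin{align*}
&C^2MC^{-1}MC^2-M^{p-1}\\
&\quad=(Q-z)M^{-1}+C^2\bigl(zqI-C^3-PC^{-2}\bigr)\\
&\quad=(Q-z)M^{-1}-(y^2-Py-1)\,C^3+\bigl(zq+y-(y^2-1)P\bigr)C^2 .
\end{align*}

If $M$ and $C$ define an irreducible representation of $G$, they do not
commute, so $M^{-1}$, $C^3$, and $C^2$ are linearly independent. All three
coefficients then vanish, and the first two say that $(x,y,z)\in Y$.

Conversely, each point of $Y$ comes from some pair $M,C$, by the Fricke--Vogt
theorem. The first two coefficients vanish. Substituting $z=Q$ and $y^2-1=Py$
in the third gives $y(xPQ-Q^2+1-P^2)$, which is zero by \eqref{e:chebyshev}.
Hence $Y\subset\X(G)$.

Finally, if $y^2-Py-1$ were reducible, it would equal $(y-h_1)(y-h_2)$ with
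$h_1,h_2\in\C[x]$. Since $h_1h_2=-1$, both $h_i$ would be constant, whereas
$h_1+h_2=P$ has degree $p-1$. So $Y$, which is a graph over this plane curve,
is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $p\geq p_0$ and let $\Gamma\subset G$ be the group of $K_p$. Restriction of
characters is a regular map $Y\to\X(\Gamma)$, so the Zariski closure $Y'$ of
its image is irreducible. By Lemma~\ref{l:extension} and
Proposition~\ref{p:curve}, this image contains every irreducible fixed
character. Together with Lemma~\ref{l:excellent} this gives
\[
Z\subset X(K_p)^\psi\subset Y'.
\]
Since $Z$ is an irreducible component of $\X(\Gamma)$, the three sets are
equal. Thus $X(K_p)^\psi$ has exactly one component.

For each of the finitely many odd primes $p<p_0$, let $K_p$ be a knot provided
by Lemma~\ref{l:existence}. Each of the algebraic sets $X(K_p)^\psi$ so
obtained has a finite, positive number of components, and we take $n_0$ to be
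the largest of these numbers.
\end{proof}

\end{document}
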